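\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\pal}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ld}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\w}{\mathsf w}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\osum}{\sideset{}{'}\sum}
\newcommand{\pf}{\noindent{\it Proof.\ }}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Virasoro Symmetries of the Extended Toda Hierarchies of ADE Type}
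\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every simply laced simple Lie algebra we construct a hierarchy of Lax
equations for a difference operator built from Steinberg's cross-section. For
$sl_2$ it is the extended Toda hierarchy. We prove that the Virasoro operators
$L_m$, $m\ge-1$, acting linearly on tau functions, are infinitesimal symmetries
of the hierarchy. We also find all tau functions that they annihilate after a
shift of finitely many times. The hierarchy is identified with the
Dubrovin--Zhang hierarchy of the corresponding extended affine Weyl group. As an
application we obtain Lax equations for the full descendant Gromov--Witten theory
of every Fano orbifold line, including those of types $E_6$, $E_7$, $E_8$.
\end{abstract}

\section{Introduction}

The extended Toda hierarchy \cite{CDZ} is a family of commuting Lax equations for
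the operator
\[
L=\ld+v(x)+e^{u(x)}\ld^{-1},\qquad \ld=e^{\ve\pal_x}.
\]
Half of its flows are those of the Toda lattice, and the other half are built
from $\log L$. Dubrovin and Zhang \cite{DZ4} proved that the Virasoro operators,
acting linearly on tau functions, are symmetries of this hierarchy, and that
after a shift of the times they annihilate the tau function of a generic
solution. They deduced that these explicit equations form the hierarchy attached
in \cite{DZ3} to the extended affine Weyl group of type $A_1$, and that they
govern the Gromov--Witten theory of $CP^1$.

We extend this theorem to all simply laced root systems. The first task is to
find the Lax equations, a problem raised in \cite[Section 4, Remark 2]{CDZ}.

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$ and of rank $l$. Let $G$
be the simply connected group, $\h$ a Cartan subalgebra, and $(\ ,\ )$ the
invariant form for which the roots have square $2$. We identify $\h^*$ with $\h$.
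Mark the trivalent vertex of the Dynkin diagram, or any vertex in type $A$. The
remaining vertices form three chains of lengths $a_r-1\ge0$, $r=1,2,3$. Give the
marked vertex the number $1$, and let the numbers increase along each chain away
from it. Denote by $\beta_i$, $\om_i$, $e_i$, $f_i$ the simple roots, fundamental
weights and Chevalley generators, and put
\[
\om=\om_1,\qquad d_i=(\om_i,\om),\qquad
\chi=\frac1{d_1}=\frac1{a_1}+\frac1{a_2}+\frac1{a_3}-1,\qquad k_i=\chi d_i .
\]
Then $k_1=1$, and $k_i$ drops by $1/a_r$ at each step along the $r$-th chain. In
particular $0<k_i<1$ for $i>1$.

Let $X_i(c)=e^{ce_i}X_i(0)$ be the image of
$\left(\begin{smallmatrix}c&-1\\1&0\end{smallmatrix}\right)$ under the $i$-th
homomorphism $SL_2\to G$. The unknowns are $n=l+1$ functions $v_1,\dots,v_l,u$ of
$x$, and the Lax matrix is
\begin{equation}\label{U}
U(\lm)=X_1(v_1-\lm)\,X_2(v_2)\cdots X_l(v_l)\,e^{-u\om}.
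\end{equation}

Let $\A$ be the ring of formal power series in $\ve$ whose coefficients are
polynomials in $v_i$, $u$, $e^{\pm u}$ and the $x$-derivatives of $v_i,u$. Put
$\deg\pal_x=1$, $\deg\ve=-1$, and let $\A_d$ be the part of degree $d$. A
\emph{series} in $\lm$ means a Laurent series in $\lm^{-1/N}$ for a fixed,
sufficiently divisible $N$. The symbols $O(\lm^r)$ and $o(\lm^r)$ refer to
$\lm\to\infty$, the subscript $+$ denotes the polynomial part, and $\res$ is the
coefficient of $\lm^{-1}$.

In Section 2 we diagonalize (\ref{U}) by a gauge transformation:
\begin{equation}\label{dress}
U=\ld(W)\,e^{D}\,W^{-1},\qquad D=\chi\om\log\lm+D^\circ+\tilde D,\qquad
\tilde D=-u\om+o(1).
\end{equation}
Here $D^\circ\in\h$ is constant and $\tilde D$ is an $\h$-valued series. For
$h\in\h$ put $R_h=WhW^{-1}$. Put $\nu_\al=1-k_\al$ for $\al\le l$, and $\nu_n=1$.
There is a basis $h_2,\dots,h_n$ of $\h$, with $h_n=\om$, such that
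$\lm^{\nu_\al}R_{h_\al}$ contains only integer powers of $\lm$. We fix it in
Lemma \ref{period}. Define
\begin{align*}
R_{\al,p}&=\frac{\lm^{p+\nu_\al}}{(\nu_\al)_{p+1}}\,R_{h_\al},\qquad \al\ne1,\\
R_{1,p}&=-\frac{\lm^p}{p!}\left[W(\B\tilde D+\chi H_p\,\om)W^{-1}
+\ve W_xW^{-1}\right],
\end{align*}
where $p\ge0$, $(\nu)_p=\nu(\nu+1)\cdots(\nu+p-1)$, $H_p=\sum_{j=1}^p1/j$ and
$\B=\ve\pal_x/(\ld-1)$.

We abbreviate $a=(\al,p)$, $b=(\ga,q)$ and $\pal_a=\pal/\pal t^a$. The index $a$
is \emph{ordinary} if $\al\ne1$ and \emph{logarithmic} if $\al=1$. A primed sum
runs over ordinary indices. Put $\pi_a=0$ for ordinary $a$, and
$\pi_{1,p}=\lm^p/p!$.

\begin{theorem}\label{exist}
For each $a$ there is a unique $A_a\in\g\otimes\A[\lm]$ such that $A_a-(R_a)_+$
does not depend on $\lm$ and the Lax equation
\begin{equation}\label{lax}
\ve\,(\pal_a-\pi_a\pal_x)\,U=\ld(A_a)\,U-U A_a
\end{equation}
is equivalent to a system of evolution equations for $v_1,\dots,v_l,u$. The right
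hand sides of these systems lie in $\A_1$, the flows commute, and
$\pal_{1,0}=\pal_x$. There are unique $\Omega_{a;b}\in\A_0$ without constant term
such that
\begin{equation}\label{Omega}
(\ld-1)(1-\ld^{-1})\,\Omega_{a;b}=\ve^2\,\pal_a\pal_b u .
\end{equation}
\end{theorem}

We call (\ref{lax}) the \emph{extended Toda hierarchy of type $\g$}. Its
solutions are taken to be formal power series in the times and in $\ve$, with
$x=t^{1,0}$. By (\ref{Omega}), $\pal_c\Omega_{a;b}$ is symmetric in $a,b,c$. So
every solution has a tau function in the following sense.

\medskip\noindent{\bf Definition.} A \emph{tau function} of a solution is
$\tau=e^{\mathcal F/\ve^2}$, where $\mathcal F$ is a formal power series in the
times and $\ve$ with $\pal_a\pal_b\mathcal F=\Omega_{a;b}$ for all $a,b$.
\medskip

In particular, the Toda lattice formula
\begin{equation}\label{utau}
u=\log\frac{\tau(x+\ve)\,\tau(x-\ve)}{\tau(x)^2}
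\end{equation}
holds in every type. For $\g=sl_2$ we recover the hierarchy and the tau functions
of \cite{CDZ,DZ4}; see Remark 1 in Section 6.

To write the Virasoro operators, let $h^2,\dots,h^n$ be the basis dual to
$h_2,\dots,h_n$. For ordinary indices put
\[
\phi_{\al,p}=\frac{\lm^{p+\nu_\al}}{(\nu_\al)_{p+1}}\,h_\al,\qquad
\psi^{\al,p}=\frac{(\nu_\al)_{p+1}}{\lm^{p+\nu_\al+1}}\,h^\al,
\]
and set
\[
J_t=\frac{\chi\om}{\lm}\,t^{1,0}+\osum t^a\pal_\lm\phi_a,\qquad
{\bf J}=\ve^{-1}J_t+\ve\osum\psi^a\pal_a,\qquad
\kappa=\frac14\sum_\al\nu_\al(1-\nu_\al).
\]
For $m\ge-1$ define
\begin{align}\label{vir}
L_m={}&\tfrac12\res\lm^{m+1}\!:\!({\bf J},{\bf J})\!:+\,\kappa\,\delta_{m,0}\\
&+\sum_{k\ge1}\frac{(m+k)!}{(k-1)!}\,t^{1,k}
\Big(\pal_{1,m+k}+\chi\,(H_{m+k}-H_{k-1})\,\pal_{n,m+k-1}\Big),\nonumber
\end{align}
where normal ordering puts the derivatives on the right. These are the operators
of \cite{DZ2} for the Frobenius manifold $M_\g$ of the extended affine Weyl group
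\cite{DZ1}. In Section 3 we recall $M_\g$, its Hamiltonian densities $\theta_a$
and its Dubrovin--Zhang hierarchy.

\medskip\noindent{\bf Main Theorem.} {\em Let $\g$ be of type $A$, $D$ or $E$.

1. For every tau function $\tau$ of the hierarchy (\ref{lax}) and every $m\ge-1$,
the function $\tau+s\,L_m\tau$ is a tau function modulo $s^2$.

2. Let $c^a(\ve)$ be formal power series, only finitely many of them nonzero, and
let $\tilde L_m$ be obtained from $L_m$ by replacing $t^a$ with
$\tilde t^a=t^a-c^a(\ve)$. A tau function with $\tilde L_{-1}\tau=0$ satisfies
\[
\tilde L_m\tau=0,\qquad m\ge-1 .
\]
The map $\tau\mapsto(v,u)|_{t=0,\,\ve=0}$ is a bijection from the set of these tau
functions, taken up to constant factors, onto the set of nondegenerate critical
points of $\sum c^a(0)\theta_a$ on $M_\g$.

3. The formulae $\w_\al=\Omega_{1,0;\al,0}$ define a Miura transformation, that
is, an invertible change of generators of $\A$. It carries the flows (\ref{lax})
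and the functions $\Omega_{a;b}$ into those of the Dubrovin--Zhang hierarchy of
$M_\g$.}
\medskip

For $\g=sl_2$, parts 1 and 2 contain the main theorem of \cite{DZ4}. Part 2 also
shows that the genericity conditions imposed there are necessary.

\begin{cor}\label{gw}
The total descendant potential of every Fano orbifold line
$\mathbb P^1_{a_1,a_2,a_3}$ is a tau function of the corresponding extended Toda
hierarchy with respect to all of its variables. The descendants of the unit class
correspond to the logarithmic flows.
\end{cor}

The solution and the value of the Novikov variable are specified in Section 6.

Let us compare this with earlier work. In type $A$ there is Carlet's extended
bigraded Toda hierarchy \cite{C}. It was related to Gromov--Witten theory in
\cite{MT,CL}, and its Virasoro symmetries were found by Bakalov and Wheeless
\cite{BW}. For all Fano orbifold lines, Milanov, Shen and Tseng \cite{MST} proved
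Hirota equations of Kac--Wakimoto type. In these equations the descendants of the
unit are only parameters, which left the problem of adding their flows. Cheng and
Milanov solved it in type $D$, in both Hirota and Lax form \cite{CM1,CM2}. We know
of no earlier Lax or Hirota description of the full hierarchy in type $E$. The
descendants of the unit are also parameters in Milanov's recent equations for
elliptic orbifold lines \cite{Mi}.

The Dubrovin--Zhang hierarchy itself exists for every semisimple Frobenius
manifold. It has linear Virasoro symmetries by construction, and it is polynomial
\cite{BPS,LWZ}. However, its equations are defined only by solving a loop
equation genus by genus. As in \cite{DZ4}, the content of the Main Theorem is
that these symmetries belong to a hierarchy given independently by Lax equations.

Several of our tools come from other work. The cross-section is Steinberg's
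\cite{St}, and Semenov-Tian-Shansky and Sevostyanov \cite{SS} used it as a normal
form for difference operators. Shifting the invariant of the marked vertex by the
spectral parameter underlies the mirror construction of Brini and van Gemst
\cite{BG}. The dressing procedure follows Drinfeld and Sokolov \cite{DS}. For
the relation between logarithmic flows and operators of the form
$\pal_t-\lm^p\pal_x$, see Takasaki \cite{Ta}. We express two-point functions by
resolvents as in \cite{BDY}, derive the loop equation from the quadratic Casimir
as in \cite{BEM}, and prove uniqueness by the analysis at branch points familiar
from \cite{EO}.

\section{Some formulae for the Lax matrix}

Write $\Sigma(c)=X_1(c_1)\cdots X_l(c_l)$, and let $C=s_l\cdots s_1$ be the
product of the simple reflections. From
$e^hX_i(c)=X_i(e^{(\beta_i,h)}c)\,e^{s_ih}$ we get, for $h\in\h$,
\begin{equation}\label{torus}
e^h\,\Sigma(c)=\Sigma(e^{m_1}c_1,\dots,e^{m_l}c_l)\,e^{Ch},
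\end{equation}
where
\begin{equation}\label{mi}
h-Ch=\sum m_i\beta_i,\qquad m_i=\Big(\beta_i,\,h-\sum_{j<i}m_j\beta_j\Big).
\end{equation}
In particular $1-C$ is invertible.

Let $y_i$ be the class function on $G$ whose value at $e^h$ is the sum of
$e^{(\mu,h)}$ over the Weyl orbit of $\om_i$. We also write $y_i(h)$ for this
value. We give $v_i$, $e^u$, $u$ the \emph{scaling degrees} $k_i$, $\chi$, $0$.

\begin{lemma}\label{char}
We have $e^{d_iu}y_i(U)=Y_i-\lm\,\delta_{i1}$, where $Y_i$ is a polynomial in
$v,e^u$ of scaling degree $k_i$. The $v_i$ are polynomials in $Y,e^u$, and
$\pal/\pal v_1=\pal/\pal Y_1$.
\end{lemma}

\pf In a representation of $G$, the factor $X_i$ changes weights by multiples of
$\beta_i$. So only the weight preserving blocks of the factors contribute to the
trace of $\Sigma(c)$. On the weight space of $\mu$, this block of $X_i(c_i)$ is
proportional to $c_i^{(\mu,\beta_i)}$, and it vanishes if $(\mu,\beta_i)<0$. Orbit
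sums and characters are related by a unitriangular matrix. Hence
\begin{equation}\label{tri}
y_i(\Sigma(c))=c_i+\sum_{\mu<\om_i}N_{i\mu}\prod_jc_j^{(\mu,\beta_j)},
\end{equation}
where the sum is over dominant weights. This system is triangular when the
$\om_j$ are ordered by height.

By (\ref{torus}), $U$ is conjugate to $\Sigma(c)$ with
$c_j=e^{-d_ju}(v_j-\lm\delta_{j1})$. The numbers $(\om_i-\mu,\om)$ are nonnegative
integers. So $e^{d_iu}y_i(U)$ is a polynomial in $v_1-\lm,v_2,\dots,v_l,e^u$, of
scaling degree $k_i$ when $\lm$ has degree $1$. Since $k_i<1$ for $i>1$, the
variable $v_1-\lm$ can occur only for $i=1$, and only in the first term of
(\ref{tri}). \epf

Define $\zeta\in\h$ by $\zeta-C\zeta=\chi\om=\sum k_i\beta_i$.

\begin{lemma}\label{zeta}
We have $(\beta_1,\zeta)=1$. Every root $\beta$ satisfies $(\beta,\zeta)\le1$, and
the inequality is strict if $(\beta,\om)\le0$.
\end{lemma}

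\pf By (\ref{mi}), $(\beta_1,\zeta)=1$, and $(\beta_i,\zeta)=-1/a_r$ on the $r$-th
chain. The equality $(C\zeta,C\zeta)=(\zeta,\zeta)$ gives $(\om,\zeta)=1/2$. Thus
$\zeta=\chi\om/2-\sum_r\rho_r/a_r$, where $\rho_r$ is the Weyl vector of the
$r$-th chain. A weight $\mu=(x_1,\dots,x_a)$ of $A_{a-1}$ has integer differences
$x_i-x_j$, so
\[
-\frac2a\,(\mu,\rho)=\frac1a\sum_{i<j}(x_j-x_i)\le
\frac1a\sum_{i<j}(x_j-x_i)^2=(\mu,\mu).
\]
Apply this to the projections of $\beta$ to the three chains. If $m=(\beta,\om)$,
their squares add up to $2-\chi m^2$. Therefore
$2(\beta,\zeta)\le2-\chi m(m-1)$, which settles the case $m\ne0$. If $m=0$, then
$\beta$ is a root of one chain and $|(\beta,\zeta)|\le1-1/a_r$. \epf

The matrix $W$ will have the form $Ve^\Gamma$, where $V=\lm^\zeta V_0$ and
$V_0\in G$ is constant. We call a series $Z$ \emph{integral} if $VZV^{-1}$ contains
only integer powers of $\lm$. We write $Z=Z^\h+Z^\perp$ for the decomposition
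$\g=\h\oplus\h^\perp$.

\begin{lemma}\label{dressing}
There exist $V_0$, $D^\circ$ and integral series $\Gamma=o(1)$ and $\tilde D$ with
coefficients in $\A_0$ such that (\ref{dress}) holds with
$W=\lm^\zeta V_0e^\Gamma$. Moreover:

(a) $V_0$ lies in the parabolic subgroup with roots $(\beta,\om)\le0$, and
$e^{(\beta,D^\circ)}\ne1$ for the roots orthogonal to $\om$.

(b) The projection $Z\mapsto Z^\h$ preserves integrality.

(c) At $\ve=0$, the coefficient of $\lm^{-r}$, $r>0$, in $\tilde D$ is a
polynomial in $v,e^u$ of scaling degree $r$.
\end{lemma}

\pf Put $z=v_1/\lm-1$ and $q=\lm^{-\chi}e^u$. Formula (\ref{torus}) and the Gauss
decomposition $X_1(z)=e^{f_1/z}z^{\beta_1}e^{-e_1/z}$ give
\begin{equation}\label{gauss}
\lm^{-\zeta}U\lm^\zeta=e^{f_1/z}\;q^{-\om}\;z^{\beta_1}e^{-qe_1/z}
X_2(\lm^{-k_2}v_2)\cdots X_l(\lm^{-k_l}v_l).
\end{equation}
As $\lm\to\infty$, the factor to the left of $q^{-\om}$ tends to $e^{-f_1}$, and
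the product to its right tends to $s=(-1)^{\beta_1}X_2(0)\cdots X_l(0)$.

The element $s$ lies in the Levi subgroup centralizing $\om$. In each simple
factor of that subgroup it acts as a monomial matrix of a cyclic permutation, and
such a matrix has distinct eigenvalues. So $s=\ell e^{D^\circ}\ell^{-1}$, with
$\ell$ in the Levi subgroup and $D^\circ$ as in (a). Put $V_0=e^{-f_1}\ell$ and
$T=q^{-\om}e^{D^\circ}$. Since $\Ad(q^{-\om}s)f_1=O(q)$, formula (\ref{gauss})
becomes
\[
V^{-1}UV=e^P\,T\,e^Q,\qquad P,Q=o(1).
\]
Conjugation by $\lm^\zeta$ takes $e^{-f_1}$, $e^{f_1/z}$ and $q^{-\om}s$ to
\[
e^{-f_1/\lm},\qquad e^{f_1/(v_1-\lm)},\qquad
(-\lm)^{\beta_1}X_2(0)\cdots X_l(0)e^{-u\om}.
\]
Hence $P$, $Q$, $T$ and $\om$ are integral.

Split $\g=\h\oplus\g_=\oplus\g_<\oplus\g_>$ according to the sign of
$(\beta,\om)$. On these four subspaces the eigenvalues of $\Ad T$ are,
respectively, equal to $1$, constant and different from $1$, decaying, and growing.
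These conditions are invariant under monodromy in $\lm$. So the four projections
preserve integrality, which proves (b).

Suppose that a gauge transformation has brought $U$ to the form $e^PTe^{d}e^Q$,
where $d=o(1)$ is $\h$-valued and $P,Q=O(\lm^{-r})$, $r>0$. Multiply on the left
by $e^{-\ld Z}$ and on the right by $e^Z$, where
\[
Z=\ld^{-1}P_<-Q_>+(\ld-\Ad T)^{-1}(P_=+\Ad T\,Q_=).
\]
The inverse exists on $\g_=$ as a power series in $\ve$. Moving $P_>$ to the right
of $T$, or $Q_<$ to the left of $T$, makes it $o(\lm^{-r})$. The Cartan parts of
$P,Q$ can be absorbed into $d$. We arrive at the same form with
$P,Q=o(\lm^{-r})$. This step preserves integrality and both gradings, and it
introduces no negative powers of $e^u$. Its iteration converges in the
$\lm^{-1/N}$-adic topology. \epf

Put $\D=\ld-\Ad U$. For a derivation $\delta$ commuting with $\pal_x$, put
$\Theta_\delta=W^{-1}\delta W$. We abbreviate $\Theta_\lm$, $\Theta_x$,
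$\Theta_a$ for $\delta=\pal_\lm,\pal_x,\pal_a$. We call $\delta$
\emph{evolutionary} if it is a derivation of $\A$ acting on series coefficientwise.
For evolutionary $\delta$,
\begin{equation}\label{est}
\Theta_\delta=o(1),\qquad \delta D=-\om\,\delta u+o(1),\qquad\text{while}\qquad
\Theta_\lm=\frac{\rm const}{\lm}+o(\lm^{-1}).
\end{equation}
Lemmas \ref{zeta} and \ref{dressing}(a) give
\begin{equation}\label{small}
W^{-1}e_1W=O(\lm^{-1}),\qquad W\big(h+o(1)\big)W^{-1}=o(\lm)\quad
(h\in\h\otimes\A).
\end{equation}

\begin{lemma}\label{gauge}
Let $\delta$ be a derivation commuting with $\pal_x$, let $Z$ be a $\g$-valued
series, and put $s=W^{-1}ZW-\Theta_\delta$. Then
\begin{equation}\label{id}
\ld(W)^{-1}\big(\D Z-\delta U\,U^{-1}\big)\ld(W)=(\ld-e^{\ad D})s-\delta D .
\end{equation}
The equation $\D Z=\delta U\,U^{-1}$ holds if and only if $s$ is $\h$-valued and
$(\ld-1)s=\delta D$. In that case $\delta R_h=[Z,R_h]$ for all $h\in\h$.
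\end{lemma}

\pf Formula (\ref{id}) follows by differentiating (\ref{dress}). On a root space
the operator $\ld-e^{(\beta,D)}$ is injective, as one sees at the lowest order in
$\ve$. Finally, $\delta R_h=W[\Theta_\delta,h]W^{-1}$. \epf

Let $W_0,D_0$ be the values of $W,D$ at $\ve=0$. Define
$\xi_i\in\g\otimes\A[\lm]$ and $G_i$ by
\[
(\xi_i,Z)=e^{d_iu}\frac{d}{ds}y_i(e^{sZ}U)\Big|_{s=0},\qquad
G_i=W_0^{-1}\xi_iW_0=e^{d_iu}(\operatorname{grad}y_i)(D_0).
\]
Below, ``polynomial'' means polynomial in $\lm$ with coefficients in $\A$.

\begin{lemma}\label{split}
At $\ve=0$ the following statements hold.

(a) $G_i=\lm^{k_i}(G_i^\circ+o(1))$, where the $G_i^\circ$ form a constant basis
of $\h$. Every integral $\h$-valued series is uniquely of the form
$\sum P_iG_i+O(1)$ with polynomial $P_i$.

(b) A polynomial $Z$ fixed by $\Ad U$ equals $\sum P_i\xi_i$ with polynomial
$P_i$.

(c) If $Z$ is polynomial and $(W_0^{-1}ZW_0)^\h=O(1)$, then
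$Z=(1-\Ad U)Z'+\delta U\,U^{-1}$ with $Z'$ polynomial and $\delta$ evolutionary.
The derivation $\delta$ is unique.
\end{lemma}

\pf (a) The form of $G_i$ follows from (\ref{dress}), since $(\mu,\om)\le d_i$ on
the orbit of $\om_i$. The determinant of the gradients of the $y_i$ is a nonzero
multiple of $\prod_{\beta>0}\sinh\frac12(\beta,D_0)$. By Lemma \ref{dressing}(a)
this product has exact order $\lm^{\sum k_i}$. So the $G_i^\circ$ form a basis.
The $G_i$ are integral, so an integral series is a combination of them with Laurent
series coefficients. Since $0<k_i\le1$, this combination is $O(1)$ exactly when the
polynomial parts of the coefficients vanish.

(b) Every element of Steinberg's cross-section is regular \cite{St}. So
$\ker(1-\Ad U)$ has dimension $l$ for all values of $\lm,v,u$. The $\xi_i$ belong
to this kernel, and by (\ref{tri}) they are everywhere independent. They therefore
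form a basis of it. The image of $1-\Ad U$ is their orthogonal complement.

(c) The polynomial $(Z,\xi_i)$ is $O(\lm^{k_i})$. So it is constant in $\lm$ for
$i>1$, and of degree at most one for $i=1$. By Lemma \ref{char},
\[
(\delta U\,U^{-1},\xi_i)=\delta Y_i-d_i(Y_i-\lm\delta_{i1})\,\delta u .
\]
Hence there is exactly one $\delta$ for which $Z-\delta U\,U^{-1}$ is orthogonal
to all $\xi_i$. This difference is a section of the image of $1-\Ad U$. It has a
polynomial preimage, because a surjection of vector bundles over an affine variety
splits. \epf

\section{Periods of the Frobenius manifold $M_\g$}

By \cite[Theorem 2.1]{DZ1}, the space $M_\g=\mathbb C^n$ with coordinates
$Y_1,\dots,Y_l,u$ is a Frobenius manifold. Its unit and Euler fields are
$e=\pal/\pal Y_1$ and $\sum k_iY_i\,\pal/\pal Y_i+\chi\,\pal/\pal u$. If we write
$Y_i=e^{d_iu}y_i(z)$ with $z\in\h$, its intersection form $I$ is
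\begin{equation}\label{inter}
I(du,du)=\chi,\qquad I(du,dz)=0,\qquad I\big((h,dz),(h',dz)\big)=-(h,h').
\end{equation}
The flat metric $\eta$ on covectors is the Lie derivative of $I$ along $e$. By
Lemma \ref{char}, $v,u$ are also coordinates on $M_\g$, and $e=\pal/\pal v_1$.

The flat coordinates are $w^n=u$ and polynomials $w^1,\dots,w^l$ in $Y,e^u$, of
scaling degrees $k_1,\dots,k_l$, with $e=\pal/\pal w^1$. The inverse change of
coordinates and the structure constants $c^\xi_{\al\ga}$ are polynomial in
$w^1,\dots,w^l,e^u$. The function $w_\al=\eta_{\al\ga}w^\ga$ has scaling degree
$\nu_\al$. Since $I(du,dY_i)=k_iY_i$, we have $w_1=u$ and $w_n=w^1$.

We use the following standard notions \cite{D,DZ3}. The $\theta_{\al,p}$ are the
polynomials in $w,e^u$ of scaling degree $p+\nu_\al$ determined by
\[
\theta_{\al,0}=w_\al,\qquad e\,\theta_{\al,p+1}=\theta_{\al,p},\qquad
\frac{\pal^2\theta_{\al,p+1}}{\pal w^\ga\pal w^{\ga'}}
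=c^\xi_{\ga\ga'}\frac{\pal\theta_{\al,p}}{\pal w^\xi}.
\]
They correspond to the spectrum $\mu_\al=\nu_\al-\frac12$, $R^n_1=\chi$. With
$\theta_\al(z)=\sum\theta_{\al,p}z^p$, put
\[
(z+z')\sum\Omega^{[0]}_{\al,p;\ga,q}\,z^pz'^q
=\eta\big(d\theta_\al(z),d\theta_\ga(z')\big)-\eta_{\al\ga}.
\]
The \emph{principal hierarchy} is $\pal_aw=\nabla\theta_a\cdot w_x$. Along it
$\pal_a\theta_b=\pal_x\Omega^{[0]}_{a;b}$. We also have
$\Omega^{[0]}_{\al,p;\ga,0}=\pal\theta_{\al,p+1}/\pal w^\ga$.

A flat coordinate $\mathsf p$ of the pencil $I_\lm=I-\lm\eta$ is called a
\emph{period}. The Gauss--Manin system and the bihamiltonian recursion give
\begin{gather}
\frac{\pal^2\mathsf p}{\pal w^\al\pal w^\ga}
=c^\xi_{\al\ga}\frac{\pal(e\mathsf p)}{\pal w^\xi},\label{gm}\\
\big[(p+\nu_\al)\pal_{\al,p}-\lm\pal_{\al,p-1}
+\chi\delta_{\al1}\pal_{n,p-1}\big]\mathsf p
=\pal_xI_\lm(d\mathsf p,d\theta_{\al,p}).\label{rec}
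\end{gather}
Here and below, terms with second index $-1$ are zero. The roots
$\lm_1,\dots,\lm_n$ of $\det I_\lm$ are the canonical coordinates.

We need one result in higher genus; a summary is given in \cite[Section 2]{LWZ}.

\begin{theorem}[\cite{DZ2,DZ3}]\label{dz}
Near a point where the $\lm_i$ are distinct, there are functions
$F_g(w,\dots,w^{(3g-2)})$, $g\ge1$, with the following properties. For $g\ge2$,
$F_g$ has degree $2g-2$ and is polynomial in the derivatives of $w$ and in the
$1/\lm_{i,x}$. The function $F_1$ is $\frac1{24}\sum\log\lm_{i,x}$ plus a function
of $w$. If $w(t)$ is a nondegenerate critical point of $\sum\tilde t^a\theta_a$,
where $\tilde t=t-c$, then $w(t)$ solves the principal hierarchy and
\[
\tau^{DZ}=\exp\Big(\ve^{-2}F_0+\sum_{g\ge1}\ve^{2g-2}F_g\Big),\qquad
F_0=\frac12\sum\Omega^{[0]}_{a;b}\,\tilde t^a\tilde t^b,
\]
satisfies $\tilde L_m\tau^{DZ}=0$ for $m\ge-1$. Moreover,
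$\pal_a\pal_bF_0=\Omega^{[0]}_{a;b}$.
\end{theorem}

Put $\Omega^{DZ}_{a;b}=\Omega^{[0]}_{a;b}+\sum_{g\ge1}\ve^{2g}\pal_a\pal_bF_g$.
The \emph{Dubrovin--Zhang hierarchy} is the principal hierarchy rewritten in the
variables $\w_\al=\Omega^{DZ}_{1,0;\al,0}$.

By Lemma \ref{char}, $e^{d_iu}y_i(D_0)=Y_i-\lm\delta_{i1}$. So $D_0$ and $u$ are
periods, and (\ref{inter}) holds with $I_\lm,D_0$ in place of $I,z$.

\begin{lemma}\label{period}
There is a basis $h^2,\dots,h^n$ of $\h$ such that
\begin{equation}\label{D0}
D_0=\om(\chi\log\lm-u)+D^\circ
-\osum(\nu_\al)_p\,\lm^{-p-\nu_\al}\theta_{\al,p}\,h^\al .
\end{equation}
Here $h^n=\chi\om$, and the dual basis is $h_n=\om$ and
$h_\al=\eta_{\al\ga}h^\ga$ for $1<\al<n$. The integral $\h$-valued series are
exactly the series in the monomials $\lm^{j-\nu_\al}h^\al$, $j\in\mathbb Z$. In
particular $\lm^{\nu_\al}h_\al$ is integral.
\end{lemma}

\pf Write the decaying part of $D_0$ as $-\sum_{r>0}\lm^{-r}E_r$. The equation
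$(\pal_\lm+e)D_0=0$ gives $eE_r=0$ for $r<1$, $eE_1=\chi\om$ and
$eE_{r+1}=rE_r$. For $r\le1$, (\ref{gm}) shows that $E_r$ has zero Hessian. By
Lemma \ref{dressing}(c), $E_r=\sum_{\nu_\al=r}w_\al h^\al$ with constant $h^\al$,
and $h^n=\chi\om$. Formula (\ref{D0}) follows by induction on $r$, since a
homogeneous function of scaling degree $r>1$ is determined by its Hessian.

The coefficient of $\lm^0$ in the last equation of (\ref{inter}) says that
\[
\chi\,\om\otimes\om+\sum_{1<\al,\ga<n}\eta_{\al\ga}\,h^\al\otimes h^\ga
\]
is the tensor inverse to $(\ ,\ )$. So the $h^\al$ form a basis, with the stated
dual basis. Finally, $\tilde D$ is integral and the $w_\al$ are independent, so
each $\lm^{-\nu_\al}h^\al$ is integral. The last assertion holds because
$\eta_{\al\ga}\ne0$ implies $\nu_\al+\nu_\ga=1$. \epf

Put $\phi_{1,p}=\chi\om\,\lm^p(\log\lm-H_p)/p!$, and for every $a$ define
\begin{equation}\label{sigma}
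\sigma_a=\phi_a-\om\,\Omega^{[0]}_{a;1,0}
-\osum(\nu_\ga)_q\,\lm^{-q-\nu_\ga}\,\Omega^{[0]}_{a;\ga,q}\,h^\ga .
\end{equation}
Then $\sigma_{1,0}=D_0-D^\circ$, and $\pal_x\sigma_a=\pal_aD_0$ along the principal
hierarchy.

\begin{lemma}\label{sig}
The series $\sigma_a-\pi_a\sigma_{1,0}$ is a combination of the $G_i$ with
polynomial coefficients.
\end{lemma}

\pf We claim that, for $(\al,p)\ne(1,0)$,
\[
(p+\nu_\al)\sigma_{\al,p}-\lm\sigma_{\al,p-1}+\chi\delta_{\al1}\sigma_{n,p-1}
=I_\lm(dD_0,d\theta_{\al,p}).
\]
By (\ref{rec}), the two sides differ by a series with constant coefficients. All
coefficients are polynomials in $w$ and $e^u$, so we may compare the two sides
after the formal substitution $w=0$, $e^u=0$. It turns $\sigma_a$ into $\phi_a$.
By homogeneity it kills $d\theta_{\al,p}$ for $p\ge1$, and it kills
$I(dw_\al,dw_\ga)$ for $\al\ne1$. So both sides become $0$ if $p\ge1$, and
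$\lm^{\nu_\al}h_\al$ if $p=0$. This proves the claim.

By (\ref{inter}) and the chain rule, the right hand side equals
$-\sum_i(\pal\theta_{\al,p}/\pal Y_i)\,G_i$. The lemma follows by induction on
$p$. \epf

We now regard $D_0$ as a multivalued analytic function of $\lm$. Up to a
nonvanishing factor, $\det I_\lm$ is the discriminant
$\prod_\beta(1-e^{(\beta,D_0)})$, which is a reduced polynomial in the $y_i$. Fix a
generic point $\bar w\in M_\g$. For $w$ near $\bar w$, the line $w-\lm e$ meets
the discriminant transversally, at points lying on only one mirror of the affine
Weyl group. So the $\lm_i$ are distinct. Near $\lm_i$, each branch of $D_0$ has
the form
\begin{equation}\label{branch}
D_0=D'+\varrho\,(\lm-\lm_i)^{1/2}\beta .
\end{equation}
Here $\beta$ is a root, $D'$ lies on a mirror for $\beta$, and $D'$ and
$\varrho\ne0$ are holomorphic in $\lm,w$.

Call an $\h$-valued series, depending holomorphically on $w$ and on other
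parameters, \emph{admissible} if it has the following three properties.
\begin{itemize}
\item It converges for large $\lm$ and continues along all paths avoiding the
$\lm_i$.
\item Its monodromy is the linear part of the monodromy of $D_0$.
\item On a branch (\ref{branch}), its projection to $\beta^\perp$ is holomorphic
at $\lm=\lm_i$, jointly in $\lm$ and the parameters.
\end{itemize}
The $G_i$ and the derivatives of $D_0$ are admissible. Derivatives of admissible
series are admissible.

Let $b_i(\lm)$ be the components, in canonical coordinates, of
$\nabla\pal_\lm D_0=\sum'\psi^a\nabla\theta_a$. The ordinary flows of the principal
hierarchy have the generating series
\begin{equation}\label{b}
\osum\psi^a\,\pal_a\lm_i=b_i(\lm)\,\lm_{i,x}.
\end{equation}
By (\ref{branch}), $b_i$ has a singularity of order exactly $3/2$ at $\lm_i$, and
of order at most $1/2$ at $\lm_j$, $j\ne i$.

\begin{lemma}\label{rigid}
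Consider jets over a neighbourhood of $\bar w$ with all $\lm_{i,x}\ne0$.

(a) The ordinary flows of the principal hierarchy span the tangent space to each
finite order jet space.

(b) Let $Z$ be an evolutionary vector field, analytic on an open set of such jets
and homogeneous of degree at least $2$. If $Z$ commutes with these flows, then
$Z=0$.

(c) There are numbers $\bar t^a$, finitely many of them nonzero, such that at
$\bar w$
\[
\osum\bar t^{\al,p}\nabla\theta_{\al,p}=0,\qquad
\osum\bar t^{\al,p}\nabla\theta_{\al,p-1}=-e .
\]
\end{lemma}

\pf The function $\pal_x^s(b_i\lm_{i,x})$ has order exactly $s+3/2$ at $\lm_i$,
and order at most $s+1/2$ at the other $\lm_j$. So these functions of $\lm$ are
linearly independent, and (a) follows from (\ref{b}).

In the same way the $2n$ functions $b_i$, $\pal_\lm b_i$ are independent. Since
$\psi^{\al,p+1}=-\pal_\lm\psi^{\al,p}$, this says that the pairs
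$(\nabla\theta_{\al,p},\nabla\theta_{\al,p-1})$, $\al\neq1$, span
$\mathbb C^{2n}$. This gives (c).

In (b), commutativity reads
\[
\sum_{j,s}\frac{\pal Z^i}{\pal\lm_j^{(s)}}\,\pal_x^s(b_j\lm_{j,x})
=\lm_{i,x}\sum_jZ^j\frac{\pal b_i}{\pal\lm_j}+b_i\,\pal_xZ^i .
\]
The right hand side has order at most $5/2$ at $\lm_i$, and at most $3/2$ at the
other $\lm_j$. So $\lm_{i,x}$ is the only derivative on which $Z^i$ can depend.
The terms of order $5/2$ at $\lm_i$ give $\lm_{i,x}\,\pal Z^i/\pal\lm_{i,x}=Z^i$.
Thus $Z^i$ has degree $1$ or vanishes. \epf

\section{The flows of the extended Toda hierarchy of type $\g$}

\begin{lemma}\label{unique}
Let $Z$ be polynomial, let $\delta$ be evolutionary, and suppose that
$\D Z=\delta U\,U^{-1}$. If $(W^{-1}ZW)^\h=O(1)$, or if $Z$ does not depend on
$\lm$, then $Z=0$ and $\delta=0$.
\end{lemma}

\pf Let $(Z_j,\delta_j)$ be the lowest term of the pair $(Z,\delta)$ in $\ve$. The
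uniqueness in Lemma \ref{split}(c) gives $\delta_j=0$. By Lemma \ref{split}(b),
$W_0^{-1}Z_jW_0=\sum P_iG_i$ with polynomial $P_i$. This series is $O(1)$ under
either hypothesis: in the second case its values on the roots are eigenvalues of
$\ad Z_j$, which do not depend on $\lm$. So $Z_j=0$ by Lemma \ref{split}(a). \epf

\begin{lemma}\label{flows}
The assertions of Theorem \ref{exist} about $A_a$ and the flows hold. We have
\begin{equation}\label{Aa}
W^{-1}A_aW=S_a-\pi_aS_{1,0}+\ve(\Theta_a-\pi_a\Theta_x),\qquad
(\ld-1)S_a=\ve\,\pal_aD,
\end{equation}
where $S_a-\phi_a$ is $\h$-valued, integral and $O(1)$. With
$\tilde\pal_a=\pal_a-\pi_a\pal_x$,
\begin{equation}\label{zc}
\ve\tilde\pal_aA_b-\ve\tilde\pal_bA_a+[A_b,A_a]=0 .
\end{equation}
At $\ve=0$ the flows become the principal hierarchy of $M_\g$.
\end{lemma}

\pf {\it Existence.} The series $R_a$ contains only integer powers of $\lm$. By
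Lemma \ref{gauge}, $\D R_a=-\ve\pi_aU_xU^{-1}$. For a polynomial $A$ and an
evolutionary $\delta$ put
\[
E=\D(A-R_a)-\delta U\,U^{-1},\qquad s=W^{-1}(A-R_a)W-\Theta_\delta .
\]
Then $E$ is polynomial and $s$ is integral. Equation (\ref{lax}) means $E=0$ with
$\delta=\ve\pal_a$.

Start from $A=0$, $\delta=0$. Suppose that, modulo $\ve^j$, we have $E=0$ and
$s^\h=O(1)$. The Cartan part of the right hand side of (\ref{id}) is
$(\ld-1)s^\h-\delta D$. It is $O(1)$ modulo $\ve^{j+1}$, because $\ld-1$ is
divisible by $\ve$. So Lemma \ref{split}(c) applies to the coefficient $E_j$ of
$\ve^j$, and
\[
E_j=(1-\Ad U)Z'+\delta'U\,U^{-1}.
\]
Replace $A$ by $A-\ve^jZ'$ and $\delta$ by $\delta+\ve^j\delta'$. Now $E=0$ modulo
$\ve^{j+1}$. Adding $\ve^j\sum P_i\xi_i$ to $A$ preserves this. By Lemma
\ref{split}(a), the $P_i$ can be chosen so that $s^\h=O(1)$ modulo $\ve^{j+1}$.

All corrections can be taken of degree $0$, and $\delta'=0$ at the step $j=0$. In
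the limit we obtain $A_a$ and a flow with right hand sides in $\A_1$. By Lemma
\ref{gauge}, $s$ is $\h$-valued. By (\ref{small}), $A_a-R_a=o(\lm)$. So
$A_a-(R_a)_+$ does not depend on $\lm$. Uniqueness follows from Lemma
\ref{unique}.

For $a=(1,0)$ the solution is $A=0$, $\delta=\ve\pal_x$, $s=\B\tilde D$. Putting
$S_a=\phi_a+s$ for each $a$, we get (\ref{Aa}).

{\it Commutativity.} Let $F$ be the left hand side of (\ref{zc}). By (\ref{lax}),
$\D F=\ve^2([\pal_a,\pal_b]U)U^{-1}$. The second equation of (\ref{Aa}) gives
$\pal_xS_a=\B\,\pal_aD=\pal_aS_{1,0}$. Hence the first equation gives
\[
W^{-1}FW=\ve(\pal_aS_b-\pal_bS_a)+\ve^2\Theta_{[\pal_a,\pal_b]}=O(1).
\]
By Lemma \ref{unique}, $F=0$ and $[\pal_a,\pal_b]=0$.

{\it The limit.} At $\ve=0$ we have $S_{1,0}=\sigma_{1,0}$. By Lemma
\ref{split}(b), $S_a-\pi_aS_{1,0}$ is a polynomial combination of the $G_i$. By
Lemma \ref{sig}, so is $S_a-\sigma_a$. This difference is $O(1)$, hence zero.
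Therefore $\pal_aD_0=\pal_x\sigma_a$. The first coefficients of this equation read
$\pal_aw_\ga=\pal_x\Omega^{[0]}_{a;\ga,0}$. \epf

The next lemma contains the identities behind (\ref{utau}) and the Virasoro
constraints. Put
\[
\Y=\pal_\lm D+(\ld-1)\Theta_\lm^\h=\frac{\chi\om}{\lm}+o(\lm^{-1}).
\]
For ordinary $a$, equations (\ref{Aa}) and (\ref{est}) give
\begin{equation}\label{dA}
(W^{-1}\pal_\lm A_a\,W)^\h=\pal_\lm S_a+\ve\,\pal_a\Theta^\h_\lm
=\pal_\lm\phi_a+o(\lm^{-1}).
\end{equation}
So the following series contains only negative powers of $\lm$ and $\mu$:
\[
\Pi(\lm,\mu)=\osum\Big(\psi^a(\mu),\;
(W^{-1}\pal_\lm A_a\,W)^\h-\pal_\lm\phi_a(\lm)\Big).
\]

\begin{lemma}\label{ident}
For ordinary $a=(\al,p)$,
\begin{gather}
(\pal_\lm+e)A_{\al,p}=A_{\al,p-1},\label{gal}\\
(1-\ld^{-1})\res(\phi_a,\Y)=\ve\,\pal_au.\label{uY}
\end{gather}
Moreover,
\begin{equation}\label{Pi}
\Pi(\lm,\lm)=(\Theta^\perp_\lm,\Theta^\perp_\lm)-2\kappa\,\lm^{-2}.
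\end{equation}
\end{lemma}

\pf The derivation $\pal_\lm+e$ kills $U$. By Lemma \ref{gauge} it kills every
$R_h$. Apply it to (\ref{lax}) and to the estimate $(A_a,R_h)=(\phi_a,h)+O(1)$.
The difference of the two sides of (\ref{gal}) then satisfies the hypotheses of
Lemma \ref{unique}, with $\delta=\ve([e,\pal_{\al,p}]-\pal_{\al,p-1})$. This
proves (\ref{gal}).

Next, $\pal_\lm U\,U^{-1}=-e_1$, so (\ref{id}) gives $\Y=-\ld(W^{-1}e_1W)^\h$.
Since $A_a$ is polynomial,
\[
0=-\res(\ld A_a,e_1)=\res(\ld S_a,\Y)-\ve\ld\res(\Theta_a,W^{-1}e_1W).
\]
The last residue vanishes by (\ref{est}) and (\ref{small}). By Lemma
\ref{period}, $S_a=\phi_a+c\,\om+o(1)$ for some $c\in\A$. Thus
$\res(\phi_a,\Y)=-\ld c$. The second equation of (\ref{Aa}) gives
$(\ld-1)c=-\ve\pal_au$, and (\ref{uY}) follows.

To prove (\ref{Pi}), note that by (\ref{small}) the series
$\lm^{\nu_\al}R_{h_\al}$ contains only powers $\lm^j$ with $j\le1$. For such $j$,
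\[
\pal_\lm\sum_{p\ge0}\mu^{-p-1}(\lm^{p+j})_+=\frac{\mu^j}{(\mu-\lm)^2},
\]
where the right hand side is expanded in $\lm/\mu$. Since
$\pal_\lm A_a=\pal_\lm(R_a)_+$, we obtain
\[
\osum\psi^a(\mu)\otimes\pal_\lm A_a(\lm)
=\frac1{(\mu-\lm)^2}\sum_{\al\ne1}h^\al\otimes R_{h_\al}(\mu).
\]
The sum of $(\psi^{\al,p}(\mu),\pal_\lm\phi_{\al,p}(\lm))$ over $p$ equals
$\pal_\lm\big[(\lm/\mu)^{\nu_\al}/(\mu-\lm)\big]$. Therefore
\[
(\mu-\lm)^2\,\Pi=\sum_{\al\ne1}\Big[\big(R_{h^\al}(\lm),R_{h_\al}(\mu)\big)
-(1-\nu_\al)(\lm/\mu)^{\nu_\al}-\nu_\al(\lm/\mu)^{\nu_\al-1}\Big].
\]
Apply $\frac12\pal_\mu^2$ and put $\mu=\lm$. The scalar terms give
$-2\kappa\lm^{-2}$. The first term gives
\[
\frac12\sum_\al\big(h^\al,[\Theta_\lm,[\Theta_\lm,h_\al]]\big)
=\frac12\sum_\al\big(\Theta_\lm,[h^\al,[h_\al,\Theta_\lm]]\big).
\]
The operator $\sum\ad h^\al\ad h_\al$ acts on each root space by
$(\beta,\beta)=2$. So this expression equals
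$(\Theta_\lm^\perp,\Theta_\lm^\perp)$. \epf

\begin{lemma}\label{adm}
If $Z$ is polynomial, the coefficient of each power of $\ve$ in $(W^{-1}ZW)^\h$ is
admissible.
\end{lemma}

\pf Since $(h,(W^{-1}ZW)^\h)=(R_h,Z)$, it suffices to study $R_h$. Take a point
$(\lm,w)$ with $w$ near $\bar w$. Up to conjugation, the centralizer of the
semisimple part of $U$ has Lie algebra $\mathfrak l=\h$ if $\lm$ differs from all
$\lm_i$. It has Lie algebra $\mathfrak l=\h\oplus\g_\beta\oplus\g_{-\beta}$ if
$\lm=\lm_i$.

The operator $1-\Ad U$ is invertible on the orthogonal complement of this
centralizer. By the implicit function theorem, there is a locally holomorphic
matrix $W_0'$, algebraic in $\lm$, which conjugates $U$ into the connected
subgroup with Lie algebra $\mathfrak l$. The same invertibility determines
recursively a gauge transformation $W'=W'_0\exp\sum_{j\ge1}\ve^jZ_j$ of $U$ into
that subgroup, with $Z_j\in\mathfrak l^\perp$ of degree $j$. For $h$ in the centre
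of $\mathfrak l$, the series $W'hW'^{-1}$ is a solution of $\D R=0$ of degree $0$
with holomorphic coefficients.

Away from the $\lm_i$, the proof of Lemma \ref{gauge} shows that every solution of
$\D R=0$ is $W'sW'^{-1}$, where $s$ is $\h$-valued and independent of the jet
variables. So a solution of degree $0$ is determined by its value at $\ve=0$. The
same holds for series at $\lm=\infty$.

Consequently the local solutions continue analytically together with their leading
terms $W_0hW_0^{-1}$, and have the same monodromy. Their coefficients are algebraic
in $\lm$, and their expansions at infinity are the $R_h$. Near $\lm_i$ the centre
of $\mathfrak l$ is $\beta^\perp$. So $R_h$ is holomorphic there for
$h\in\beta^\perp$. \epf

\section{Proof of the main theorem}

We first compare the two hierarchies on a single solution, for which the times
$t^{1,p}$, $p\ge1$, vanish. Choose $\bar t$ as in Lemma \ref{rigid}(c). In the
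next three lemmas, $(x,t)$ varies near $(0,\bar t)$, and $t$ ranges over the
ordinary times. Only finitely many times are nonzero, but their number is
arbitrary. Functions are power series in $\ve$ with holomorphic coefficients.

At $(0,\bar t)$ the function $\Phi=x\theta_{1,0}+\sum't^a\theta_a$ has the critical
point $\bar w$, with Hessian $-\eta$. So $\Phi$ has a nondegenerate critical point
$w^{[0]}(x,t)$ nearby, and $w^{[0]}_x=e$ at $(0,\bar t)$. By Lemma \ref{rigid}(a),
the jets of $w^{[0]}$ fill an open set in each finite order jet space. Let
$\tau^{DZ}$ be the corresponding function of Theorem \ref{dz}. We write $t$ in
place of $\tilde t$ for its arguments.

Put
\[
K=\osum t^{\al,p}A_{\al,p-1},\qquad J=(W^{-1}KW)^\h .
\]
By (\ref{Aa}), $J-J_t$ is integral and $O(1)$. We impose on $v,u$ the condition
\begin{equation}\label{EL}
J-J_t=o(\lm^{-1}).
\end{equation}
By Lemma \ref{period} it consists of $n$ equations, namely the vanishing of the
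coefficients of $\om$ and of $\lm^{-\nu_\ga}h^\ga$. When it holds, we can write
\[
J=J_t+\osum\psi^af_a,\qquad f_a=\res(\phi_a,J).
\]

\begin{lemma}\label{sol}
Equation (\ref{EL}) has a unique solution with leading term $w^{[0]}$. It satisfies
the ordinary flows (\ref{lax}). On this solution $(\ld-1)J=\ve\Y$, and
\begin{equation}\label{loop}
(J,J)+\ve^2\osum(\psi^a,\psi^b)\,\pal_af_b+2\ve^2\kappa\,\lm^{-2}
\quad\text{is a polynomial in }\lm .
\end{equation}
\end{lemma}

\pf At $\ve=0$ we have $J=\sum't^{\al,p}\sigma_{\al,p-1}$. By (\ref{sigma}), the
equations (\ref{EL}) become $\pal\Phi/\pal w^\ga=0$, $\ga=1,\dots,n$. The Hessian
is invertible, so the higher terms in $\ve$ are uniquely determined. For the same
reason, the linearization of (\ref{EL}) has only the zero solution.

Let $\delta=e+\sum't^{\al,p}\pal_{\al,p-1}$, regarded as an evolutionary derivation
with parameters $t$. Then $\D K=\ve\,((\delta+\pal_\lm)U)\,U^{-1}$. Lemma
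\ref{gauge} gives
\[
W^{-1}KW=J+\ve(\Theta_\lm+\Theta_\delta)^\perp,\qquad
(\ld-1)J=\ve\Y+\ve\big(\delta D+(\ld-1)\Theta^\h_\delta\big).
\]
On the solution of (\ref{EL}), both $(\ld-1)J$ and $\ve\Y$ are
$\ve\chi\om/\lm+o(\lm^{-1})$. Hence $\delta D+(\ld-1)\Theta_\delta^\h$ is
$o(\lm^{-1})$. This expression is linear in $\delta v,\delta u$ and their
$x$-derivatives. By (\ref{D0}), its lowest term in $\ve$ can be $o(\lm^{-1})$ only
if the corresponding terms of all $\delta w_\al$ vanish. Therefore
$\delta v=\delta u=0$ on the solution, and
\begin{equation}\label{K}
W^{-1}KW=J+\ve\Theta_\lm^\perp,\qquad(\ld-1)J=\ve\Y .
\end{equation}

Let ${\rm d}_a$ be the sum of the flow $\pal_a$ and the derivative in the
explicit variable $t^a$. By (\ref{zc}) and (\ref{gal}),
$\ve\,{\rm d}_aK=\ve(\pal_\lm+\delta)A_a+[A_a,K]$. Also
$\ve\pal_aR_h=[A_a,R_h]$ and $(h,J)=(R_h,K)$. So on our solution
\begin{equation}\label{dJ}
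{\rm d}_aJ=(W^{-1}\pal_\lm A_a\,W)^\h .
\end{equation}
By (\ref{dA}), ${\rm d}_a(J-J_t)=o(\lm^{-1})$. The actual $t^a$-derivative of
$J-J_t$ is also $o(\lm^{-1})$. Hence the difference between the $t^a$-derivative of
$(v,u)$ and the right hand side of the flow solves the linearization of
(\ref{EL}). It therefore vanishes.

Now (\ref{dJ}) shows that the double sum in (\ref{loop}) is $\Pi(\lm,\lm)$. By
(\ref{Pi}) and (\ref{K}), the expression (\ref{loop}) equals $(K,K)$, which is a
polynomial. \epf

\begin{lemma}\label{compare}
For all ordinary $a$ we have $f_a=\ve^2\pal_a\log\tau^{DZ}$.
\end{lemma}

\pf Put $\bar f_a=\ve^2\pal_a\log\tau^{DZ}$ and $\bar J=J_t+\sum'\psi^a\bar f_a$.
The second line of (\ref{vir}) vanishes on our space of times. So the Virasoro
constraints say that $\bar J,\bar f$ also satisfy (\ref{loop}).

At $\ve=0$, (\ref{sigma}) gives
$f_{\ga,q}=-\sum't^{\al,p}\,\Omega^{[0]}_{\al,p-1;\ga,q+1}$. Differentiating the
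$L_{-1}$ constraint in $t^{\ga,q+1}$ gives the same formula for $\bar f_{\ga,q}$.
So $J$ and $\bar J$ have the same leading term $J_0$.

Suppose that $J-\bar J=\ve^j\Delta+O(\ve^{j+1})$ with $j\ge1$. Then
$\Delta=o(\lm^{-1})$. Subtracting the two relations (\ref{loop}), we find that
$(J_0,\Delta)$ is a polynomial in $\lm$.

The series $\Delta$ is admissible. Indeed, the coefficients of $J$ are admissible
by Lemma \ref{adm}. By (\ref{b}), the coefficients of
$\bar J-J_0=\sum_g\ve^{2g}\sum'\psi^a\pal_aF_g$ are combinations of the $b_i$ and
their derivatives, so they are admissible too.

Consider a branch (\ref{branch}). The invariance of $y_k$ under the reflection
shows that $(\beta,G_k)$ is $(\lm-\lm_i)^{1/2}$ times a holomorphic function. The
same holds for $(\beta,J_0)$, by Lemma \ref{sig}. For $J_0$ the holomorphic factor
does not vanish at $\lm_i$. Otherwise $\pal_x(\beta,J_0)$ would be bounded there,
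whereas (\ref{K}) gives $\pal_xJ_0=\pal_\lm D_0$.

Since $(J_0,\Delta)$ and the projections to $\beta^\perp$ are holomorphic, we
conclude that
\[
(\beta,\Delta)=O\big((\lm-\lm_i)^{-1/2}\big),\qquad\lm\to\lm_i .
\]
Thus each function $(\Delta,G_k)$ is single valued and bounded near every $\lm_i$.
At infinity it is $o(1)$, because $G_k=O(\lm)$. By Liouville's theorem it vanishes.
The $G_k$ form a basis, so $\Delta=0$. \epf

Define the following elements of $\A_0$:
\begin{equation}\label{miura}
\w_1=\B^2\ld u,\qquad \w_\al=\B\res(\phi_{\al,0},\Y),\quad\al\ne1 .
\end{equation}
By (\ref{D0}) they reduce to $w_\al$ at $\ve=0$. So (\ref{miura}) is a Miura
transformation.

\begin{lemma}\label{normal}
On the solution of (\ref{EL}), $\w_\al=\ve^2\pal_x\pal_{\al,0}\log\tau^{DZ}$ for
$\al=1,\dots,n$.
\end{lemma}

\pf By (\ref{K}), $(\ld-1)f_a=\ve\res(\phi_a,\Y)$. Together with Lemma
\ref{compare}, this gives the assertion for $\al\ne1$. Together with (\ref{uY}), it
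also shows that
\[
r=u-(\ld-1)(1-\ld^{-1})\log\tau^{DZ}
\]
does not depend on the ordinary times.

Equation (\ref{EL}) is invariant under simultaneous rescaling of $x,t,\ve$, and
hence so is its solution. The second term of $r$ is invariant as well, by the
homogeneity of the $F_g$. So the coefficient $r_j(x)$ of $\ve^j$ satisfies
$x\,\pal_xr_j+jr_j=0$. It is holomorphic at $x=0$, and therefore vanishes for
$j\ge1$. Finally, $r_0=0$ because $\pal_x^2F_0=\Omega^{[0]}_{1,0;1,0}=u$. The
equation $r=0$ gives the assertion for $\al=1$. \epf

\noindent{\bf End of the proof of Theorem \ref{exist}, and proof of part 3.}
Write the flows (\ref{lax}) in the variables (\ref{miura}). By Lemmas \ref{sol}
and \ref{normal}, the ordinary flows agree with the Dubrovin--Zhang flows on our
solution. The lowest term in $\ve$ of their difference vanishes on the jets of
$w^{[0]}$, which fill an open set. So the ordinary flows coincide identically.

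Now consider the two versions of a logarithmic flow. Both commute with the
ordinary flows, and by Lemma \ref{flows} they agree at $\ve=0$. The lowest term of
their difference has degree at least $2$ and commutes with the ordinary flows of
the principal hierarchy. By Lemma \ref{rigid}(b) it vanishes. So the two
hierarchies coincide.

It follows that $\pal_x^2\,\Omega^{DZ}_{a;b}=\pal_a\pal_b\w_1$ belongs to $\A$. If a
differential polynomial of positive degree is locally a total derivative, then its
variational derivatives vanish, and so it is the derivative of a differential
polynomial. Apply this twice to the coefficient of each $\ve^j$, $j\ge1$. The
constants of integration vanish by homogeneity. Hence $\Omega^{DZ}_{a;b}\in\A_0$.

Since $\w_1=\B^2\ld u$, this element satisfies (\ref{Omega}). It has no constant
term, and (\ref{Omega}) determines an element of $\A_0$ up to a constant. So
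$\Omega_{a;b}$ exists, is unique, and equals $\Omega^{DZ}_{a;b}$. \epf

\noindent{\bf Proof of part 2.} We return to formal solutions depending on all the
times. Put $f_b=\ve^2\pal_b\log\tau$. If $\tilde L_{-1}\tau=0$, differentiation in
$t^{\ga,0}$ and in $t^{\ga,q+1}$ gives
\begin{gather}
\eta_{\ga\al}\tilde t^{\al,0}
+\sum_{p\ge1}\tilde t^{\al,p}\,\Omega_{\al,p-1;\ga,0}=0,\label{s1}\\
f_{\ga,q}=-\sum_{p\ge1}\tilde t^{\al,p}\,\Omega_{\al,p-1;\ga,q+1}.\label{s2}
\end{gather}
At $\ve=0$, equation (\ref{s1}) says that $w$ is a critical point of
$\sum\tilde t^a\theta_a$. Its $x$-derivative is
\[
e+\Big(\sum\tilde t^{\al,p}\nabla\theta_{\al,p-1}\Big)\cdot w_x=0 .
\]
So the vector in parentheses is invertible in the Frobenius algebra. The Hessian is
multiplication by this vector, and hence the critical point is nondegenerate. Its
value at $t=0$ determines $v,u$ through (\ref{s1}). Then (\ref{s2}) determines
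$\tau$ up to a constant factor.

Conversely, let $w_*$ be a nondegenerate critical point of $\sum c^a(0)\theta_a$.
Define $v,u,f$ by (\ref{s1}) and (\ref{s2}). We must verify the flows, the
equations $\pal_af_b=\Omega_{a;b}$, and all the Virasoro constraints written in
terms of $f$. After the substitution $t\mapsto t+c(\ve)-c(0)$, we may assume that
$c$ does not depend on $\ve$.

Fix $p_0\ge1$ and consider all pairs $(c,w_*)$ with $c^{\al,p}=0$ for $p>p_0$. They
are parametrized by $w_*$ and the $c^{\al,p}$ with $p\ge1$, outside a hypersurface.
So they form a connected complex manifold. Each Taylor coefficient of each
required identity is a holomorphic function on this manifold. For $w_*$ near
$\bar w$ these functions vanish. Indeed, by Theorem \ref{dz} and part 3,
$\tau^{DZ}$ is then a tau function satisfying all the constraints, and by the first
half of the proof it gives our $v,u,f$. Hence the identities hold for all
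$(c,w_*)$. \epf

\noindent{\bf Proof of part 1.} The function $\mathcal F=\ve^2\log\tau$ comes from a
solution exactly when $\pal_a\pal_b\mathcal F=\Omega_{a;b}$ for all $a,b$, with the
right hand side evaluated at $\w_\ga=\pal_x\pal_{\ga,0}\mathcal F$. So we must show
that for $Q=\ve^2L_m\tau/\tau$ the expression
\begin{equation}\label{lin}
\pal_a\pal_bQ-\sum_{\ga,j}\frac{\pal\Omega_{a;b}}{\pal\w_\ga^{(j)}}\,
\pal_x^{j+1}\pal_{\ga,0}Q
\end{equation}
vanishes.

The function $Q$ is a linear combination of $f_cf_d$, $t^cf_d$, $t^ct^d$,
$\Omega_{c;d}$ and $1$. Expand (\ref{lin}) by the Leibniz rule. The terms containing
an undifferentiated factor $f_c$ or $t^c$ cancel, because by the chain rule
(\ref{lin}) vanishes for $Q=f_d$ and for $Q=t^d$. What remains is an element of
$\A$ evaluated on the solution. This element depends only on $m,a,b$, and it does
not change when $L_m$ is replaced by $\tilde L_m$.

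It therefore vanishes on all the solutions described in part 2, since for them the
shifted $Q$ is zero. The jets of these solutions at $\ve=0$ include those of
$w^{[0]}$, and so they fill an open set. Hence the element is zero. \epf

\section{The topological solution}

Let $X=\mathbb P^1_{a_1,a_2,a_3}$ be the orbifold line with isotropy orders
$a_1,a_2,a_3$. It is Fano when $\chi>0$, and the Fano triples are exactly those of
our marked Dynkin diagrams. Let
\[
Z_X=\exp\sum_{g,k,d}\frac{\ve^{2g-2}{\sf Q}^d}{k!}\,
t^{\al_1,p_1}\cdots t^{\al_k,p_k}
\big\langle\tau_{p_1}(\varphi_{\al_1})\cdots\tau_{p_k}(\varphi_{\al_k})
\big\rangle_{g,d}
\]
be its total descendant potential. Here the $\varphi_\al$ form a homogeneous basis
of the orbifold cohomology, $\varphi_1=1$, and $\varphi_n$ is the class of a point.

We use two known facts. First, the quantum cohomology of $X$ is isomorphic to
$M_\g$ as a Frobenius manifold, by \cite{MT} in type $A$ and by \cite{R} in types
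$D$ and $E$. We choose the basis, and the nonzero value of the Novikov variable
${\sf Q}$, so that the isomorphism is $t^{\al,0}=w^\al$. Second, near a generic
point of the small phase space, $Z_X$ is a constant multiple of $\tau^{DZ}$ with
$\tilde t^{\al,p}=t^{\al,p}-\delta^\al_1\delta^p_1$. This combines Givental's
formula \cite{Gi}, proved by Teleman \cite{Te}, with its identification with
$\tau^{DZ}$ in \cite{DZ3}; see also \cite{BPS}.

\begin{theorem}
Up to a constant factor, $Z_X$ is the tau function of the hierarchy (\ref{lax})
which part 2 of the Main Theorem attaches to
\[
c^{\al,p}=\delta^\al_1\delta^p_1,\qquad w_*=0 .
\]
\end{theorem}

\pf By part 3 of the Main Theorem, the equations
$\ve^2\pal_a\pal_b\log Z_X=\Omega_{a;b}$ hold near a generic point of the small phase
space. Since $\chi>0$, the dimension constraint and the divisor equation show that
each coefficient of $\log Z_X$, as a series in $\ve$ and the $t^{\al,p}$ with
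$p\ge1$, is a polynomial in the $t^{\al,0}$ and $e^{t^{n,0}}$. So the equations also
hold at the origin, and $Z_X$ is a tau function. The string equation is
$\tilde L_{-1}Z_X=0$ for the stated $c$. The only critical point of
$\theta_{1,1}=\frac12\eta_{\al\ga}w^\al w^\ga$ is $w_*=0$. \epf

This proves Corollary \ref{gw}.

\medskip\noindent{\it Remark 1.} Let $\g=sl_2$. The equation $L\Psi=\lm\Psi$ has the
transfer matrix $\left(\begin{smallmatrix}\lm-v&-e^u\\1&0\end{smallmatrix}\right)$.
Conjugation by $\operatorname{diag}(1,-1)$ turns it into a scalar multiple of $U$.
So each Toda lattice flow has the form $\ve\,\pal U\,U^{-1}=\D A$, where $A$ is
polynomial of degree $0$ in $\A$.

By Lemma \ref{gauge}, the series $s=W^{-1}AW-\ve\Theta_\pal$ satisfies
$(\ld-1)s=O(1)$. Its unbounded part therefore has constant coefficients and is a
combination of the $\phi_a$. By Lemma \ref{unique}, the flow is a combination of our
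ordinary flows, and its dispersionless limit identifies it. The logarithmic flows
of \cite{CDZ} then agree with ours by Lemma \ref{rigid}(b), and the tau functions
agree by (\ref{Omega}).

\medskip\noindent{\it Remark 2.} The problem of \cite{CDZ} was also posed for types
$B$, $C$, $F$, $G$, and we do not solve it there. Our proof of the loop equation
rests on (\ref{Pi}), which uses that all roots have the same length. We also prove
nothing about orbifold lines with $\chi\le0$, whose diagrams are not of finite
type.

\end{document}
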